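\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\let \la=\lambda
\let \e=\varepsilon

\begin{document}
\title[A bisection proof of the reverse weak-type bound]
{On a bisection proof of the restricted reverse weak-type bound for the maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lerner's restricted reverse weak-type bound for the Hardy--Littlewood maximal operator. Repeated bisection reduces the estimate to a computation on one cube. No covering theorem, Calder\'on--Zygmund decomposition or differentiation theorem is used. The proof gives the constant $2^n$, and an example shows that exponential growth in $n$ is unavoidable.
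\end{abstract}

\maketitle

\section{Introduction}
For a cube $Q\subset{\mathbb R}^n$ and a point $x\in Q$, consider the local maximal function
$$M_Qf(x):=\sup_{x\in R\subset Q}\frac{1}{|R|}\int_R|f|,$$
in which $R$ runs over cubes. Lerner \cite{L26} introduced the quantity
$$C_n(\la):=\inf_{E\subset Q:\,0<|E|\le \la|Q|}\frac{|\{x\in Q:M_Q\chi_E(x)>\la\}|}{|E|},\qquad 0<\la<1.$$

Two lower bounds are classical: $C_n(\la)\ge 1$, and $C_n(\la)\ge 1/(2^n\la)$, which goes back to Stein \cite{S69}. Neither gives $C_n(\la)>1$ when $\la\ge 2^{-n}$. The main result of Lerner's paper \cite[Th.~1.1]{L26} is the estimate
\begin{equation}\label{lerner}
C_n(\la)\ge 1+\frac{1-\la}{B_n\la},\qquad 0<\la<1,
\end{equation}
with some dimensional constant $B_n>0$. The purpose of this note is to give a simpler proof of it, in the following explicit form.

\begin{theorem}\label{mr}
For every $n\ge 1$ and every $\la\in(0,1)$,
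$$C_n(\la)\ge 1+\frac{1-\la}{2^n\la}.$$
\end{theorem}

We know of three earlier arguments that lead to (\ref{lerner}). The one in \cite{L26} rests on a lemma of Mateu--Mattila--Nicolau--Orobitg \cite{MMNO00}, and through it on the Besicovitch covering theorem. The lemma covers the density points of $E$ by cubes of bounded overlap in which $E$ has density $\la$. The counting function of these cubes is then integrated, following Ivanisvili--Jaye--Nazarov \cite{IJN17}.

The second is the growing ink-spots lemma of Krylov--Safonov \cite{KS80}. Imbert--Silvestre \cite[Lemma~2.1]{IS16} derive it, for balls, from the Vitali covering lemma. Its analogue for cubes gives (\ref{lerner}) for $\la$ bounded away from $0$, and Stein's bound supplies the remaining range.

The third, and the closest to ours, was used by Hagelstein--Parissis \cite{HP15} to prove embeddings of halo sets. They take the Calder\'on--Zygmund cubes of $\chi_E$, select the maximal ones among their parents, find by continuity a cube of prescribed density in each selected parent, and sum. Although written for another purpose, this argument adapts readily to give Theorem \ref{mr}, with the same constant.

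In all three, the main work is to construct a family of cubes which accounts for almost all of $E$ and whose densities and overlaps are under control. Our observation is that no such family is needed. Both sides of the desired inequality are additive. So if it fails on $Q$, it fails along one nested sequence of cubes, found by bisection as in Goursat's proof of Cauchy's theorem. The continuity step, which we take from \cite{HP15}, is then applied once, to one cube of this sequence. The only tools are the regularity of Lebesgue measure and the intermediate value theorem.

The applications in \cite{L26} to the median maximal operator on Banach function spaces use the covering lemma only through (\ref{lerner}), so Theorem \ref{mr} can be substituted there without further change. In the Appendix we show that $B_n$ in (\ref{lerner}) has to grow exponentially with $n$.

\section{Preliminaries}
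Cubes are closed, with sides parallel to the axes. We use the regularity of Lebesgue measure in the following form. If $A\subset Q$ is measurable, then $|A|$ is the supremum of $|K|$ over compact sets $K\subset A$, and it is the infimum of $\sum_j|P_j|$ over sequences of cubes $P_j\subset Q$ whose union contains $A$.

Given $\la\in(0,1)$ and a measurable set $E\subset Q$, call a cube $R\subset Q$ \emph{heavy} if $|E\cap R|>\la|R|$. Let $H$ be the union of the interiors of all heavy cubes. Then $H$ is open, $H\subset\{x\in Q:M_Q\chi_E(x)>\la\}$, and
\begin{equation}\label{null}
|E\setminus H|=0.
\end{equation}
This last fact is standard, and it does not require the density theorem. Indeed, if $Z:=E\setminus H$ had positive measure, we could cover it by cubes $P_j\subset Q$ with $\la\sum_j|P_j|<|Z|$, and then $|Z\cap P_j|>\la|P_j|$ for some $j$. This $P_j$ would be heavy, so its interior would miss $Z$, which is absurd.

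\section{Proof of Theorem \ref{mr}}
\begin{proof}[Proof of Theorem \ref{mr}]
Let $0<|E|\le\la|Q|$. Put $C:=1+\frac{1-\la}{2^n\la}$, and note that $C\le 1/\la$. It suffices to show that $|H|\ge C|E|$.

Suppose not. By (\ref{null}), there is a compact set $K\subset E\cap H$ with $|H|<C|K|$. Split $Q$ into $2^n$ equal cubes. By additivity, the same inequality holds inside one of them. Repeating this, we obtain cubes $Q=Q_0\supset Q_1\supset\dots$, each with half the side length of the previous one, such that
\begin{equation}\label{fail}
|H\cap Q_k|<C|K\cap Q_k|,\qquad k=0,1,\dots.
\end{equation}

In particular, every $Q_k$ meets $K$. Since $K$ is a compact subset of the open set $H$, we have $Q_k\subset H$ for large $k$. For such $k$, (\ref{fail}) gives $|Q_k|<|E\cap Q_k|/\la$, so $Q_k$ is heavy. As $Q_0$ is not heavy, we can fix $k$ such that $Q_{k+1}$ is heavy and $Q_k$ is not.

Dilate $Q_{k+1}$ continuously to $Q_k$ about their common vertex, and let $R$ be the first cube on the way for which $|E\cap R|=\la|R|$. The earlier cubes are heavy and their interiors exhaust that of $R$, so $\operatorname{int}R\subset H$. Thus $K\cap Q_k$ and $(\operatorname{int}R)\setminus E$ are disjoint subsets of $H\cap Q_k$. The second has measure
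$$(1-\la)|R|\ge\frac{1-\la}{2^n}|Q_k|\ge\frac{1-\la}{2^n\la}|K\cap Q_k|,$$
because $R\supset Q_{k+1}$ and $Q_k$ is not heavy. Hence $|H\cap Q_k|\ge C|K\cap Q_k|$, contrary to (\ref{fail}).
\end{proof}

\begin{remark}
Some use of non-dyadic cubes, such as the dilation above, is necessary. If $E$ is one of the $2^n$ dyadic children of $Q$ and $\la\ge 2^{-n}$, then every heavy dyadic subcube of $Q$ lies in $E$. Therefore (\ref{lerner}) is false for the dyadic maximal operator.
\end{remark}

\section{Appendix}
The factor $2^n$ in Theorem \ref{mr} comes from the crude bound $|R|\ge 2^{-n}|Q_k|$. The next statement, which is independent of the proof above, shows that no other method can make this factor subexponential.

\begin{prop}\label{growth}
If {\rm(\ref{lerner})} holds with a constant $B_n>0$, then $B_n\ge 2^{(n-1)/4}$.
\end{prop}

\begin{proof}
Let $Q=[0,1]^n$, $m=\lfloor n/2\rfloor$ and $0<\e<1/4$. Take
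$$E:=\big([0,\e]\cup[1-\e,1]\big)^m\times[0,\e]^{n-m},\qquad \la:=\frac{|E|}{(1-2\e)^n}.$$
The set $E$ consists of $2^m$ disjoint cubes of side $\e$, and $|E|\le\la<1$.

A cube that meets two of them has side at least $1-2\e$, so it is not heavy. Hence a heavy cube $R$ meets exactly one of them, and $|R|<\e^n/\la<2^{-m}$. It follows that
$$\{x\in Q:M_Q\chi_E(x)>\la\}\subset[0,1]^m\times[0,\e+2^{-m/n}]^{n-m}.$$
By (\ref{lerner}),
$$\frac{(1-\la)(1-2\e)^n}{B_n}=\frac{1-\la}{B_n\la}|E|\le\big(\e+2^{-m/n}\big)^{n-m}.$$
As $\e\to0$, also $\la\to0$, and we get $B_n\ge 2^{m(n-m)/n}$. Finally,
$$m(n-m)\ge\frac{n^2-1}{4}\ge\frac{n(n-1)}{4},$$
which gives the claim.
\end{proof}

\end{document}
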